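# Almost periodic discrete breathers in lattices with nonlinear and nonlocal dispersion beyond weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical oscillators coupled by a purely quartic potential that decays with distance as $|n|^{-s}$. For every lattice dimension $d$, every $s>d$ and all coupling constants outside a discrete set, we prove that there are exact finite-energy breathers with any number of independent frequencies, including infinitely many. They accumulate on periodic breathers of every admissible amplitude. In the chain, infinitely many internal modes of a single breather continue to exact two-frequency solutions. For finitely many frequencies we also obtain the exact law of the algebraic tail.

## I. Introduction

Discrete breathers (DBs) are localized time-periodic motions of nonlinear lattices [2,3]. They persist because their harmonics can avoid the phonon band. Combinations of two independent frequencies are dense on the real line, so a quasiperiodic excitation is generally expected to radiate.

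With purely anharmonic coupling the band collapses to a point [4]. Gorbach and Flach [1] studied such a chain with power-law interactions. They computed soft and hard DBs and estimated their algebraic tails. In the nearest-neighbor limit they saw no radiation from a perturbed DB over $10^5$ periods. They left open whether exact quasiperiodic DBs exist.

The existence proofs known to us perturb uncoupled oscillators. Yuan [5] obtained small quasiperiodic DBs for weak anharmonic short-range coupling. This was extended to exponentially decaying interactions [6] and to Hertzian chains [7]. Almost periodic solutions of weakly coupled lattices have been built on a hyperbolic background [8] and on full-dimensional tori [9]. The latter were recently obtained for weak all-to-all interactions [10], for instance between particles with exponentially decreasing masses.

These results do not reach the model of Ref. [1] at a coupling of order one. Its on-site and intersite nonlinearities have the same degree, so a small amplitude does not make the coupling weak. The DB profile is not explicit, and its internal frequencies accumulate at the frequency of the rest state.

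Here we remove the weak-coupling assumption. We cover all dimensions, all exponents $s>d$, and infinitely many frequencies. The range of $s$ is optimal, since for $s\le d$ displacing one site costs infinite energy.

The paper is organized as follows. Section II introduces the model. Section III constructs nondegenerate periodic DBs and describes their internal modes. Section IV contains the main result, Theorem 2, and its single-core counterpart. Section V treats the tails, and Section VI concludes.

## II. The model

Let $n\in\mathbb Z^d$, $s>d$, $J_n=|n|^{-s}$ for $n\ne0$, and $J_0=0$. Put $\|J\|=\sum_nJ_n$. For $K>0$ we consider

$$\ddot u_n+u_n=u_n^3-K(\mathcal Du)_n,\qquad (\mathcal Du)_n=\sum_lJ_{n-l}(u_n-u_l)^3. \tag{1}$$

For $d=1$ this is the equation of motion of Ref. [1]. The energy is $\frac12(\|\dot u\|^2+\|u\|^2)+W(u)$, with $\ell^2$ norms and

$$W(u)=\frac K8\sum_{n,l}J_{n-l}(u_n-u_l)^4-\frac14\sum_nu_n^4 .$$

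The Hessian $W''(u)$ is a sum of rank-one operators, one per site and per bond, whose norms add up to at most $C\|u\|^2$. Hence $u\mapsto W''(u)$ is a bounded quadratic map from $\ell^2$ to the Hilbert–Schmidt (HS) operators.

Space and time separate [4]. The soft DBs are $u_n=\phi_nG(t)$, where $\ddot G+G=G^3$ and

$$F(K,\phi)\equiv\phi+K\mathcal D\phi-\phi^3=0. \tag{2}$$

For $0<m<1$ the master function and its frequency are

$$G=\sqrt{\frac{2m}{1+m}}\;\mathrm{sn}\Big(\frac{t}{\sqrt{1+m}}\,\Big|\,m\Big),\qquad \Omega(m)=\frac{\pi}{2\mathbf K(m)\sqrt{1+m}},$$

where $\mathbf K$ is the complete elliptic integral. Note that $\Omega'<0$. We write $G_m(\varphi)$ for $G$ as a function of the phase $\varphi=\Omega t$.

Perturbations of the DB are governed by $M=-W''(\phi)$:

$$(M\psi)_n=3\phi_n^2\psi_n-\sum_lE_{nl}(\psi_n-\psi_l),\qquad E_{nl}=3KJ_{n-l}(\phi_n-\phi_l)^2 .$$

We have $M\phi=3\phi$ and $\partial_\phi F=1-M$. A profile is *nondegenerate* if, on $\ell^2$, the eigenvalue $3$ of $M$ is simple and $1$ is not an eigenvalue.

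## III. Periodic breathers

### A. Core structure

**Theorem 1.** *Let $d\ge1$ and $s>d$. For all $K>0$, apart from finitely many values in each bounded interval, Eq. (2) has a positive nondegenerate solution $\phi\in\ell^2$. It is invariant under permutations and sign changes of the coordinates.*

*Proof.* Let $\mathcal B$ be the space of sequences with this symmetry that tend to zero, with the supremum norm. The map $F$ is analytic on $\mathcal B$, and $M$ is compact. At $K=0$ the one-site profile $\delta_0$ is a solution with $1-M$ invertible. It therefore continues to a unique local branch.

*Step 1: shape.* We use moving planes [11]. A *mirror* is a hyperplane $n_i=j/2$ or $n_i\pm n_{i'}=j$, with $j$ a nonzero integer. Write $n^*$ for the image of $n$, and $H$ for the set of sites strictly on the same side as the origin. Put $w_n=\phi_n-\phi_{n^*}$.

Call $\phi$ *peaked* if $w\ge0$ on $H$ for every mirror. A peaked profile is nonincreasing in each $|n_i|$. It does not decrease when two nonnegative coordinates are brought closer at fixed sum. Therefore

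$$\phi_{d|n|_\infty e_1}\le\phi_n\le\phi_{|n|_\infty e_1}. \tag{3}$$

Fix $n\in H$ and set $a_l=(\phi_n-\phi_l)^3-(\phi_{n^*}-\phi_{l^*})^3$. Then $a_l$ has the sign of $w_n-w_l$, and $a_l+a_{l^*}$ has the sign of $w_n$. Subtracting Eq. (2) at $n^*$ from Eq. (2) at $n$ gives

$$\big(1-\phi_n^2-\phi_n\phi_{n^*}-\phi_{n^*}^2+Kb_n\big)w_n+K\sum_{l\in H\setminus\{n\}}(J_{n-l}-J_{n-l^*})\,a_l=0. \tag{4}$$

Here $b_n\ge0$ is bounded in terms of $\sup|\phi|$, and all differences $J_{n-l}-J_{n-l^*}$ are positive. Equation (4) has two consequences.

First, if $|\phi|\le\frac12$ outside a ball about the origin, a negative minimum of $w$ on $H$ must lie in that ball. In particular, the local branch is peaked for $K>0$.

Second, a nonzero peaked solution with $K>0$ has $w>0$ on $H$. Otherwise (4) gives $w\equiv0$. Then $\phi$ is symmetric about two parallel hyperplanes, hence periodic, hence zero.

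Such a solution is thus positive, and on any fixed ball $w$ has a positive lower bound uniform over all mirrors. By the first consequence, nearby solutions are peaked too. Also $\phi_0\ge1$, because $(\mathcal D\phi)_0\ge0$. So the set $\mathcal S$ of nonzero peaked solutions is open and closed in the zero set of $F$ over $K>0$.

*Step 2: compactness.* Take $(K^j,\phi^j)\in\mathcal S$ with $K^j\to K<\infty$. We pass to subsequences freely.

If $\phi_0^j\to\infty$, a pointwise limit $v$ of $\phi^j/\phi^j_0$ satisfies $K\mathcal Dv=v^3$, $v\ge0$ and $v_0=1$. Hence $K>0$ and $v>0$. Divide by $v_n^3$ and sum over a large cube $I$. Pairs of sites inside $I$ give nonpositive contributions, so

$$|I|/K\le\sum_{n\in I,\ l\notin I}J_{n-l}=o(|I|).$$

This is impossible, so the $\phi^j$ are bounded.

Let $K>0$, and let $v$ be a bounded solution of (2) lying on one side of $1$. Then $\psi=|v-1|$ obeys

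$$v_n(1+v_n)\psi_n=K(\mathcal D\psi)_n\le K\|J\|\psi_n^3 .$$

So for a small $\eta>0$, the bound $\psi_n\le\eta$ at one site forces $\psi_n=0$. Then $(\mathcal D\psi)_n=0$, and $v\equiv1$.

By (3), a pointwise limit $v$ of $\phi^j$ has a limit at infinity, which must be $0$ or $1$. If it is $0$, then (3) makes the convergence uniform. If it is $1$, then $v\ge1$, so $v\equiv1$ and $\max\phi^j\to1$. Shift the origin to the last site of the positive first axis where $\phi^j\ge1-\eta$. The new limit satisfies $v\le1$ and $v_0\ge1-\eta\ge v_{e_1}$, a contradiction.

Let $K=0$. Then $\phi^j$ is uniformly close to the indicator of a finite set. If this set is not $\{0\}$, its last site on the positive first axis is $ke_1$ with $k\ge1$. Use (4) with the mirror $n_1=k-\frac12$ and the site $(k-1)e_1$. The first term is nonpositive. Every $a_l\le o(1)$, and $a_l\to-1$ at $l=(k-2)e_1$, where the weight is $1-2^{-s}$. The left side of (4) is then negative, which is impossible. Thus $\phi^j\to\delta_0$.

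*Step 3: continuation.* We use the analytic continuation theorem of Dancer and of Buffoni and Toland [12], in the form of Ref. [13], Theorem 6.1. Suppose $F$ is real analytic on $\mathcal U=(0,\infty)\times(\mathcal B\setminus\{\delta_0\})$. Suppose $\partial_\phi F$ is Fredholm of index zero at all zeros, and invertible on a local branch that tends to $(0,\delta_0)$. Then the branch extends to a continuous path of zeros with a real-analytic reparametrization near each point. The far end of the path avoids the local branch and lies in no compact subset of $\mathcal U$.

By Step 1 the path stays in $\mathcal S$. By Step 2, $K$ is unbounded along it.

Now let $1-M$ act on all sequences tending to zero, symmetric or not. It is invertible at the start of the path. By the analytic Fredholm theorem, it is singular only at isolated points of the path. Only finitely many of these occur before $K$ first reaches a given value.

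Section V, which does not use nondegeneracy, shows that $\phi_n=O(|n|^{-s})$. Finally,

$$\langle(3-M)\phi f,\phi f\rangle=\tfrac12\sum_{n,l}E_{nl}\phi_n\phi_l(f_n-f_l)^2 ,$$

and $E_{0l}>0$ for $l\ne0$. Hence the eigenvalue $3$ is simple. ∎

From now on $K$ and $\phi$ are as in Theorem 1.

### B. Linear stability

The linearized equations decouple in an eigenbasis of $M$, as in the nearest-neighbor chain [14]. With $x=t/\sqrt{1+m}$, the mode with eigenvalue $\mu$ obeys the Lamé equation

$$f''+(1+m-2\mu m\,\mathrm{sn}^2x)f=0. \tag{5}$$

Write its multipliers over one DB period as $\exp(\pm2\pi i\nu/\Omega)$. This defines $\nu(\mu,m)$ up to sign and multiples of $\Omega$. We may take $\nu(0,m)=1$. The next lemma controls resonances although the eigenvalues $\mu$ are unknown.

**Lemma 1.** *Let $\mu_1,\mu_2,\mu_3$ be distinct and different from $1$ and $3$. On any interval in $m$, the function $\Omega$ and any analytic determinations of $\nu(\mu_1,\cdot),\nu(\mu_2,\cdot),\nu(\mu_3,\cdot)$ are linearly independent.*

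*Proof.* Put $h=\mu m$. Write the monodromy trace of (5) over half a DB period as $-2\cos\pi\beta$. Near $h=m=0$, the quantity $\beta^2$ is analytic in $(h,m)$. It vanishes for $h=m$ and $h=3m$, where $\mathrm{sn}$ and $\mathrm{sn}'$ are antiperiodic solutions. Thus

$$\beta^2=(h-m)(h-3m)\,Z(h,m)$$

with $Z$ analytic.

At $m=0$ we have Mathieu's equation. Substituting $f=\sum_{n\ \mathrm{odd}}c_ne^{i(n+\beta)x}$ gives

$$[1-h-(n+\beta)^2]c_n+\tfrac h2(c_{n-2}+c_{n+2})=0 .$$

Eliminating the terms with $|n|\ge3$, and using $\beta=O(h)$, we find

$$\Big(h+\beta^2-\frac{h^2}{32}+\frac{h^3}{256}\Big)^2-\beta^2\Big(2+\frac{3h^2}{128}\Big)^2=\frac{h^2}4+O(h^5).$$

Hence $Z(h,0)=\frac3{16}(1+\frac5{12}h+\frac{175}{768}h^2+\dots)$. Its square root is $\frac{\sqrt3}4(1+\frac5{24}h+\frac{425}{4608}h^2+\dots)$. Consequently

$$\beta(\mu,m)=m\sqrt{(\mu-1)(\mu-3)}\,\big[p_0+p_1(\mu)m+p_2(\mu)m^2+\dots\big],$$

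where $p_0,p_1,p_2$ are polynomials of degrees exactly $0,1,2$. By the Vandermonde determinant, the constant $1$ and the three functions $\beta(\mu_j,\cdot)$ are independent.

The traces are analytic and nonconstant in a complex neighborhood of $0\le m<1$. Any linear relation can therefore be continued to small $m$ along a path avoiding their isolated branch points. There each $\nu(\mu_j,m)/\Omega$ equals an integer $\pm\beta(\mu_j,m)$. So the relation is trivial. ∎

In the chain, the long-range coupling also separates the modes that live in the tail.

**Lemma 2.** *For $d=1$, the operator $M$ on even sequences has infinitely many simple negative eigenvalues.*

*Proof.* Put $g_n=(1+|n|)^{-s}$ and fix $1<\alpha<\min(s,2)$. Since $\phi_n\le Cg_n$, we have $E_{nl}\le Cg_ng_l$. For bounded even $f$, expand $J_{n-l}+J_{n+l}$ for $|l|\le n/2$ and bound the other terms by $Cn^{-2s}$. This gives, as $n\to+\infty$,

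$$(Ef)_n=3Kn^{-s}\Big(\sum_l\phi_l^2f_l+O(n^{-\alpha})\Big). \tag{6}$$

So $M=\mathrm{diag}(D_n)+E$, with $D_n=-\kappa n^{-s}(1+O(n^{-\alpha}))$ and $\kappa=3K\|\phi\|^2$.

For $\psi$ supported in $|n|>R$ we have $|\langle E\psi,\psi\rangle|\le CR^{1-s}\sum g_n\psi_n^2$. Thus $M$ is negative definite there for large $R$, and it has infinitely many negative eigenvalues.

Suppose a sequence of these, $\mu\to0$, consists of multiple eigenvalues. Let the positive integer $N$ minimize $|\mu+\kappa N^{-s}|$. Choose an eigenvector with $\psi_N=0$ and $\sum g_n|\psi_n|=1$. For large $n\ne N$ we have $|\mu-D_n|\ge\frac\kappa4|n^{-s}-N^{-s}|$, because $\alpha>1$. Hence $|\psi_n|\le CN/|n-N|$, and

$$\sum_{n>R}n^{-\alpha}|\psi_n|\le C(R^{1-\alpha}+N^{1-\alpha}\ln N).$$

A subsequence therefore converges in the norm $\sum(1+|n|)^{-\alpha}|\psi_n|$ to a bounded $\psi^0\ne0$ with $M\psi^0=0$.

Summing the last equation over all sites gives $\sum\phi_l^2\psi^0_l=0$. Then (6) yields $\psi_n^0=O(|n|^{-\alpha})$. So $\psi^0\in\ell^2$ is orthogonal to each $\psi$. In the limit $\|\psi^0\|^2=0$, a contradiction. ∎

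## IV. Breathers with many frequencies

### A. Persistence of invariant tori

We need a KAM theorem whose conclusion reproduces its hypotheses. The iteration follows Pöschel [15]. Hermitian normal forms are used as in Refs. [16,17], and hyperbolic directions are kept unreduced as in Ref. [18]. Yuan [17] already allowed normal frequencies to accumulate at a finite point, at a prescribed power rate. Here the HS property suffices.

The canonical variables are $(\theta,y)\in\mathbb T^b\times\mathbb R^b$ and $z=(\zeta,\bar\zeta,w)$, where $\zeta\in\ell^2$ and $w$ is finite-dimensional. Let $D(\sigma,r)$ be the complex domain $|\mathrm{Im}\,\theta|<\sigma$, $|y|<r^2$, $\|z\|<r$. Hamiltonians are real analytic in these variables and Lipschitz in a parameter $\xi$ in a compact set $\Pi\subset\mathbb R^p$. Additive constants are dropped.

Let $|P|_{\sigma,r}$ be the supremum of $r^{-2}|P|+\|\partial_z^2P\|_{HS}$, plus the same supremum for difference quotients in $\xi$. The *jet* of $P$ is its Taylor polynomial of degree two in $(y,z)$, with $y$ counted twice. If the norm is finite and the jet vanishes, then $|P|_{\sigma,r}=O(r)$ as $r\to0$.

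Consider

$$\mathcal N=\omega\cdot y+\langle\Lambda\zeta,\bar\zeta\rangle+\tfrac12\langle Q(\theta)w,w\rangle,$$

where $\Lambda=\Lambda^*\ge c>0$, $\Lambda-1$ is HS, and $Q$ is bounded. All coefficients are Lipschitz in $\xi$ in these norms. Let $A(\theta)$ be the generator of the flow of the last term on linear forms in $w$. Put $\Sigma=\{0\}\cup\pm\,\mathrm{spec}\,\Lambda$, a countable compact set containing $\pm1$. We call $\mathcal N$ *admissible* if three conditions hold.

- **(H)** $\mathrm{Re}(\Theta A(\theta))\ge c$ on the strip, for a constant diagonal matrix $\Theta$ with entries $\pm1$.
- **(R)** For almost every $\xi$, $k\cdot\omega\notin\Sigma+\Sigma$ for all $k\in\mathbb Z^b\setminus\{0\}$.
- **(T)** For each $k\neq0$, either $|k\cdot\omega|\ge c|k|$ on $\Pi$, or $k\cdot\omega$ increases on $\Pi$ at rate at least $c|k|$ along all lines of some direction $e_k$.

**Proposition.** *Let $\mathcal N$ be admissible and $\gamma>0$. Suppose $|P|_{\sigma,r}\le\epsilon$, with $\epsilon$ below a threshold independent of $r$. Then there is a compact $\Pi'\subset\Pi$ with $|\Pi\setminus\Pi'|<\gamma$, and for $\xi\in\Pi'$ an analytic symplectic map $\Psi:D(\sigma/2,r/2)\to D(\sigma,r)$, such that*

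$$(\mathcal N+P)\circ\Psi=\mathcal N'+P'.$$

*Here $\mathcal N'$ is admissible, and $P'$ has finite norm and zero jet. The map $\Psi$ is Lipschitz in $\xi$. Its $\theta$ component depends only on $\theta$, its $z$ component is affine in $z$ and independent of $y$, and its $y$ component is a jet with HS Hessian.*

*In the variables $(\theta,y/r^2,z/r)$, $\Psi$ is $\epsilon^{1/2}$-close to the identity. The coefficients of $\mathcal N'-\mathcal N$ are at most $\epsilon^{1/2}$. For $k\ne0$ and some $c',\tau>0$,*

$$\mathrm{dist}(k\cdot\omega',\Sigma'+\Sigma')\ge c'|k|^{-\tau}. \tag{7}$$

*Proof.* Rescale to $r=1$. Set $\epsilon_n=\epsilon^{(5/4)^n}$, $N_n=4^n\ln^2\epsilon$ and $\tau=10(b+1)$. At step $n$ the Hamiltonian is $\mathcal N_n+P_n$, with $|P_n|\le\epsilon_n$ on $D(\sigma_n,r_n)$. The step reduces $\sigma_n$ by $2^{-n-3}\sigma$ and multiplies $r_n$ by $\eta=\epsilon_n^{1/3}$.

We write $\lesssim$ for inequalities up to a fixed power of $N_n$. For small $\epsilon$, such factors are negligible against any fixed power of $\epsilon_n$, uniformly in $n$. The normal form will change by $\lesssim\epsilon_n$, so (H), (T) and $\Lambda\ge c$ persist with $c/2$.

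*Small divisors.* We retain the parameters for which

$$\mathrm{dist}(k\cdot\omega_n,\Sigma_n+\Sigma_n)\ge\delta\equiv N_n^{-\tau},\qquad0<|k|\le N_n. \tag{8}$$

Fix $k_0$ such that $ck_0$ greatly exceeds the norm and the Lipschitz constant of $\Lambda$. By (R), after discarding measure less than $\gamma/2$, the distances with $|k|\le k_0$ have a positive lower bound. They then satisfy (8) at all steps. For $|k|>k_0$, only the second alternative in (T) needs attention.

The min–max eigenvalues of $\Lambda_n-1$ form two sequences, one for each sign. They are uniformly Lipschitz in $\xi$ and satisfy $|\lambda_j|\le Cj^{-1/2}$. Each element of $\Sigma_n+\Sigma_n$ has the form $a\pm\lambda_i\pm\lambda_j$, where $|a|\le2$ is an integer, $i\le j\le\infty$ and $\lambda_\infty=0$. Its difference from $k\cdot\omega_n$ increases along $e_k$ at rate at least one. There are three cases.

- If $i\le\delta^{-1/5}$ and $j\le\delta^{-3/5}$, there are $O(\delta^{-4/5})$ conditions of width $\delta$.
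- If $i\le\delta^{-1/5}$ and $j>\delta^{-3/5}$, we drop $\lambda_j$. This leaves $O(\delta^{-1/5})$ conditions of width $O(\delta^{3/10})$.
- If $i>\delta^{-1/5}$, we drop both eigenvalues. This leaves $O(1)$ conditions of width $O(\delta^{1/10})$.

By Fubini's theorem, each $k$ excludes measure $O(\delta^{1/10})$. The sum over $k$ and $n$ is $O(1/N_0)<\gamma/2$.

*Homological equation.* Let $R$ be the jet of $P_n$. We seek a jet $S$ with Fourier modes $|k|\le N_n$ and no $ww$ term, such that

$$\{\mathcal N_n,S\}+R=\widehat{\mathcal N}+\widehat R .$$

The correction $\widehat{\mathcal N}$ collects the averages of the constant, $y$ and $\zeta\bar\zeta$ terms of $R$. It also collects all $ww$ terms, including the bracket of $Q(\theta)$ with the $y$ term of $S$. The error $\widehat R$ contains only modes $|k|>N_n$. The remaining equations decouple by monomial type.

On terms without $w$, the $k$th mode is multiplied by $i(k\cdot\omega_n+\mathcal A)$, up to sign. Here $\mathcal A$ is $0$, or $\pm\Lambda_n$ or its transpose, or a signed sum of left and right multiplications by these on HS operators. It is self-adjoint with spectrum in $\Sigma_n+\Sigma_n$. For $k\ne0$ the inverse is bounded by (8). For $k=0$, on the terms not put into $\widehat{\mathcal N}$, it is bounded because $\Lambda_n\ge c/2$.

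On terms linear in $w$, the operator is the Fourier truncation of $L=\omega_n\cdot\partial_\theta+i\mathcal A+A(\theta)$. On every torus $\mathrm{Im}\,\theta=\mathrm{const}$, the first two terms are skew-adjoint and commute with $\Theta$. So (H) gives

$$\mathrm{Re}\langle\Theta Lf,f\rangle\ge\tfrac c2\|f\|^2$$

in $L^2$. The truncated equation therefore has a unique solution, bounded on all these tori.

The resolvent identity gives the same bounds for difference quotients in $\xi$, with another power of $N_n$. On a narrower strip we obtain $|S|+|\widehat{\mathcal N}|\lesssim\epsilon_n$. The exponential decay of Fourier coefficients gives $|\widehat R|\lesssim\epsilon_n^2$.

*New perturbation.* The flow $\Phi^t$ of $S$ has the form stated for $\Psi$. It moves $\theta,y,z$ by $\lesssim\epsilon_n$, $r_n^2\epsilon_n$, $r_n\epsilon_n$, respectively, so it maps radius $\eta r_n$ into radius $2\eta r_n$. With $\mathcal N_{n+1}=\mathcal N_n+\widehat{\mathcal N}$,

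$$P_{n+1}=\widehat R+\int_0^1\big\{(1-t)\{\mathcal N_n,S\}+R,\,S\big\}\circ\Phi^t\,dt+(P_n-R)\circ\Phi^1 .$$

Jets with HS Hessians are closed under brackets and under composition with $\Phi^t$. So at radius $\eta r_n$ the first two terms have norm $\lesssim\eta^{-2}\epsilon_n^2$.

The last term has norm $\lesssim\eta\epsilon_n$. Indeed, at radius $2\eta r_n$ the Taylor remainder is $O(\eta^3r_n^2\epsilon_n)$, and its Hessian is $O(\eta\epsilon_n)$ in HS norm. The other terms in the chain rule contain a derivative in $y$. They have bounded rank or contain the HS Hessian of the $y$ component of $\Phi^1$, and they are $\lesssim\epsilon_n^2$. Cauchy estimates give the same bounds for difference quotients. Thus $|P_{n+1}|\lesssim\epsilon_n^{4/3}$, and so $|P_{n+1}|\le\epsilon_{n+1}$.

*Limit.* The maps $\Phi^1$ are polynomial in $(y,z)$. Their coefficients differ from those of the identity by $\lesssim\epsilon_n$, in HS norm for the operator coefficients. Their compositions therefore converge on the fixed domain $D(\sigma/2,1/2)$ to a map $\Psi$ of the same form.

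The jets of $P_n$ tend to zero, so the jet of $(\mathcal N+P)\circ\Psi$ is $\mathcal N'=\lim\mathcal N_n$. The remainder has finite norm because the linear part of $\Psi$ in $z$ is the identity plus an HS operator. Using (8) at the first $n$ with $N_n\ge|k|$ gives (7), and hence (R). ∎

### B. Coordinates near a periodic breather

For gluing it is convenient to add auxiliary oscillators. Let $V$ map a Hilbert space to $\ell^2$, with $VV^*=1$, and put

$$H_V=\tfrac12(\|p\|^2+\|q\|^2)+W(Vq).$$

If $q(t)$ is a trajectory of $H_V$, then $u=Vq$ solves (1).

A *regular family* of $b$-tori of $H_V$ is a bounded analytic symplectic chart $(\theta,y,z)\mapsto(q,p)$, Lipschitz in $\xi$, with two properties.

- In this chart $H_V=\mathcal N+P$, where $\mathcal N$ is admissible and $P$ has finite norm and zero jet.
- The Hessians $\partial_z^2\langle q,g\rangle$ and their difference quotients are bounded in HS norm by $C\|g\|$.

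The set $y=z=0$ is then an invariant torus with frequencies $\omega$. The second property survives composition with $\Psi$.

The periodic DBs give a regular family with $V=1$ and $\xi=m$. To see this, write $u=G\phi+v$ with $v\perp\phi$. Since $\nabla W(\phi)=-\phi$,

$$W(u)=G^4W(\phi)-\tfrac12G^2\langle Mv,v\rangle+O(\|v\|^3).$$

Use action-angle variables for the Duffing oscillator $G$, with the action measured from the orbit $m$.

By Lemma 1, for all but countably many $m$ we have $2\nu(\mu,m)\notin\Omega\mathbb Z$ for $\mu=0$ and for every eigenvalue $\mu\ne3$. Take a small compact interval $I$ around such a value.

Each mode is then elliptic or hyperbolic. Hyperbolic multipliers are positive, being squares of half-period multipliers. A $2\pi$-periodic symplectic Floquet transformation brings each mode to the form $\nu|\zeta|^2$ with $\nu>0$, or $\lambda w_+w_-$ with $\lambda>0$. We choose the same $\nu$ for equal eigenvalues.

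For small $\mu$, the monodromy is close to a rotation with distinct eigenvalues. These modes are elliptic, with $\nu=1+O(\mu)$ and a transformation $1+O(\mu)$, uniformly and analytically in $(\theta,m)$. Hence only finitely many modes are hyperbolic. Since $\sum\mu^2<\infty$, the operator $\Lambda-1$ is HS. So is the quadratic form in $z$ that must be added to the action to keep the full transformation symplectic.

Conditions (H) and (T) are immediate. A resonance that holds for uncountably many $m\in I$ holds identically, and Lemma 1 excludes this. There are countably many possible resonances, so (R) holds.

### C. Almost periodic breathers

**Theorem 2.** *Let $d\ge1$, $s>d$, and let $K,\phi$ be as in Theorem 1. Let $b\in\{2,3,\dots,\infty\}$ and $\delta>0$. Choose $b$ open intervals $O_j\subset(0,1)$ with $\sum_j(\sup O_j)^{1/2}<\infty$.*

*Then there are intervals $I_j\subset O_j$, sites $X_j$ with $X_1=0$, and a set $\mathcal C\subset\prod_jI_j$ of normalized product measure greater than $1-\delta$, with the following property. For each $(m_j)\in\mathcal C$, Eq. (1) has a finite-energy solution $u(t)=U(\omega t)$, where $U:\mathbb T^b\to\ell^2$ is continuous and*

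$$\sup_\varphi\Big\|U(\varphi)-\sum_j\phi_{\,\cdot-X_j}\,G_{m_j}(\varphi_j)\Big\|<\delta,\qquad|\omega_j-\Omega(m_j)|<\delta .$$

*The $\omega_j$ are rationally independent, and each occurs in the Fourier spectrum of $u$. For finite $b$, the map $U$ is analytic.*

The intervals $O_2,O_3,\dots$ may be taken arbitrarily close to zero. So every orbit $\phi G_m$ is a limit in $\ell^2$ of almost periodic DBs with infinitely many frequencies. Their orbit closures are compact in $\ell^2$, so they stay localized for all time.

*Proof.* We add one frequency at a time, a strategy also used in Refs. [8,19]. Start with the regular family of Section IV B on an interval $I_1\subset O_1$. Suppose we have a regular family of $(j-1)$-tori of some $H_V$ over $\Pi_{j-1}$. Take its direct product with the periodic family over an interval $I_j\subset O_j$.

*The product is admissible.* Condition (H) passes to direct sums. For (T), write $k=(k',k_j)$. If $|k_j|$ exceeds a small fixed multiple of $|k'|$, use the direction of $m_j$ and $\Omega'\ne0$. Otherwise the alternative valid for $k'$ persists.

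For (R), fix a nonresonant $\xi\in\Pi_{j-1}$. There are countably many possible resonances. Suppose one holds for uncountably many $m_j$, and hence identically. It is then a linear relation among $\Omega$, the constant $1=\nu(0,\cdot)$, and at most two further functions $\nu(\mu,\cdot)$. By Lemma 1, $k_j=0$ and those further functions cancel. What remains is a resonance of the old family, so $k'=0$. Fubini's theorem gives (R).

*The interaction is small.* Let $\chi$ be the indicator of $\{n_1>L\}$, and let $T$ translate by $X_j=2Le_1$. Define

$$V_L(q,q')=(1-\chi)Vq+\chi Tq'.$$

Then $V_LV_L^*=1$. The Hamiltonian $H_{V_L}$ is the product Hamiltonian plus

$$\mathcal R_L=W(V_L(q,q'))-W(Vq)-W(q').$$

Regard $\mathcal R_L$ as a symmetric quadrilinear form. With two arguments fixed it defines an HS operator, with a bound uniform in $L$.

For each fixed vector $x$, the form $\mathcal R_L[x,\cdot,\cdot,\cdot]$ tends to zero as $L\to\infty$, in the norm of maps into HS operators. By linearity and approximation, it suffices to check this when $Vq$ or $q'$ is supported on one site and the other component vanishes. Then only bonds from that site across the plane $n_1=L$ contribute. Their total weight tends to zero because $\|J\|<\infty$.

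After narrowing the strip, the complexified product tori form a compact set, on which this convergence is uniform. Points of $D(\sigma,r)$ have the form $x+v$, with $x$ in that set and $\|v\|=O(r)$. Expand $\mathcal R_L$, its Hessian and their difference quotients about $x$. Terms containing $x$ tend to zero with $L$. The others contribute $O(r)$ to the norm. Hence the total perturbation satisfies

$$|P|_{\sigma,r}\le Cr+o(1)\qquad(L\to\infty),$$

with $C$ independent of $L$.

Choose $r$ small and then $L$ large. The Proposition gives a regular family of $j$-tori over a compact set $\Pi_j\subset\Pi_{j-1}\times I_j$. We arrange a loss of normalized measure below $2^{-j}\delta$. For any prescribed $\delta_j>0$ we can also ensure

$$\big\|U^j-U^{j-1}-\phi_{\,\cdot-X_j}G_{m_j}(\varphi_j)\big\|\le\delta_j,\qquad\big|\omega^j-(\omega^{j-1},\Omega(m_j))\big|\le\delta_j,$$

and the corresponding bound for velocities.

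*Passing to the limit.* Choose the $\delta_j$ inductively so that $\sum\delta_j<\delta$ and, for every $i$:

- $\sum_{j\ge i}\delta_j$ is less than the norm of the first Fourier coefficient of $\phi G_m$ for all $m\in I_i$;
- $i\sum_{j>i}\delta_j$ is less than the minimum of $|k\cdot\omega^i|$ over $\Pi_i$ and $0<|k|\le i$, which is positive by (7).

Let $\mathcal C$ consist of the sequences whose first $j$ entries lie in $\Pi_j$ for every $j$. Its measure exceeds $1-\delta$.

For $b=\infty$, the amplitudes of the $G_{m_j}$ are summable. So $U^j$ and the velocities converge uniformly in $\ell^2$, and each frequency converges. The limit solves the integral form of (1) and has finite energy.

For any $b$, the first condition makes the coefficient of $e^{i\varphi_i}$ in $U$ nonzero. The second, or (7) when $b$ is finite, gives rational independence. ∎

### D. Excitation of an internal mode

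The next result gives the type of motion simulated in Ref. [1], here for the soft DB with long-range coupling. Both frequencies belong to one core.

**Theorem 3.** *Let $d=1$. For all but countably many $m_*\in(0,1)$, infinitely many eigenvalues $\mu_*\ne0,3$ of $M$ on even sequences are simple and elliptic. For each of them there is an interval $I\ni m_*$, and sets $I_\rho\subset I$ with $|I\setminus I_\rho|\to0$ as $\rho\to0$, with the following property.*

*For $m\in I_\rho$, Eq. (1) has an analytic invariant two-torus within $O(\rho)$ of the orbit $\phi G_m$. The chosen mode has amplitude $|\zeta_*|=\rho(1+o(1))$ on it. Its frequencies are rationally independent and equal $(\Omega,\nu(\mu_*,m))+o(1)$.*

*Proof.* The first assertion follows from Lemma 2 and the ellipticity of modes with small $\mu$. Use the chart of Section IV B in the invariant subspace of even sequences. Substitute

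$$\zeta_*=\sqrt{\rho^2+y_2}\,e^{\pm i\theta_2},$$

with the sign that makes the change canonical. The tangential frequencies are now $\omega=(\Omega,\nu_*)$, where $\nu_*=\nu(\mu_*,m)$. The perturbation has norm $O(\rho)$ on $D(\sigma,\rho/2)$.

Since $\mu_*$ is simple and nonzero, it differs from every $\mu$ that contributes to $\Sigma$. Lemma 1 therefore gives (R).

It also shows that $\nu_*/\Omega$ is not constant. After discarding countably many $m_*$, the vectors $\omega(m_*)$ and $\omega'(m_*)$ are independent. This gives (T) on a small interval. The Proposition now applies with $\epsilon=O(\rho)$ and with $\gamma\to0$ as $\rho\to0$. ∎

## V. Effect of long-range interactions on the tails

**Theorem 4.** *Every solution above with finitely many frequencies satisfies, uniformly in time,*

$$\lim_{|n|\to\infty}|n|^s u_n(t)=K\sum_lu_l(t). \tag{9}$$

*Proof.* Let $a_n(\sigma)=\sum_k|\widehat U_n(k)|e^{\sigma|k|}$. We use only two facts: $a_n(\sigma)\to0$ for some $\sigma>0$, and $|k\cdot\omega\pm1|\ge c(1+|k|)^{-\tau}$. They hold for the tori by analyticity and (7). They also hold for $\phi G_m$ with any decaying solution $\phi$ of (2), when $1/\Omega\notin\mathbb Z$. This determines the tail of $\phi$ and so covers every $m$.

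Put $\mathcal L=(\omega\cdot\partial_\varphi)^2+1$. Inverting $\mathcal L$ in (1) gives

$$a_n(\sigma-\Delta)\le C\Delta^{-\tau}\Big(a_n(\sigma)^3+\sum_lJ_{n-l}\,a_l(\sigma)^3\Big). \tag{10}$$

Let $B_j$ be the supremum of $a_n(\sigma_j)$ over $|n|\ge2^jR$, where $\sigma_0=\sigma$ and $\sigma_j-\sigma_{j+1}=\sigma/[4(j+1)^2]$. Then

$$B_{j+1}\le C(j+1)^{2\tau}\big(B_j^3+(2^jR)^{d-s}\big).$$

For small $\eta$ and then large $R$, induction gives $B_j\le\eta\,2^{-j(s-d)/2}$.

By (10), a bound $a_n=O(|n|^{-\alpha})$ improves to $O(|n|^{-\min(3\alpha,s)})$ on a narrower strip. Finitely many repetitions give $a_n=O(|n|^{-s})$.

In the equation for $U_n$, all nonlinear terms containing $U_n$ are now $O(|n|^{-2s})$. Splitting the remaining sum at $|l|=|n|/2$, we obtain

$$|n|^s\mathcal LU_n\to K\sum_lU_l^3$$

on a strip. Summing (1) over all sites cancels the coupling and gives $\mathcal L\sum_lU_l=\sum_lU_l^3$. Inverting $\mathcal L$ proves (9). ∎

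For a periodic DB, Eq. (9) reads $\phi_n\simeq K|n|^{-s}\sum_l\phi_l^3$. This is the exact form of the three-site estimate in Ref. [1].

For tori close to that DB, $\sum_lU_l^3$ is close to $G^3\sum_l\phi_l^3$. Hence the right side of (9) does not vanish identically, and the decay exponent is exactly $s$.

## VI. Conclusions

Lattices with purely nonlinear, algebraically decaying coupling support exact localized motions with any number of independent frequencies, finite or infinite. This holds in every dimension and for every exponent $s>d$. The coupling may be arbitrarily large, outside a discrete set. With finitely many frequencies, the whole far tail follows the total displacement of the lattice.

Several questions remain. We have not shown that the exceptional set of couplings is empty, and we have not treated the hard DBs of Ref. [1]. Our almost periodic solutions consist of widely separated cores. We obtain no spatial decay rate for them, and their tori are not full-dimensional as those of Refs. [9,10] are. Nonlinear stability and moving breathers are also outside the present results.

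## References

1. A. V. Gorbach and S. Flach, Phys. Rev. E **72**, 056607 (2005); arXiv:nlin/0502063.
2. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
3. S. Flach and C. R. Willis, Phys. Rep. **295**, 181 (1998).
4. Yu. S. Kivshar, Phys. Rev. E **48**, R43 (1993); S. Flach, Phys. Rev. E **50**, 3134 (1994).
5. X. Yuan, Commun. Math. Phys. **226**, 61 (2002); see also arXiv:1212.4559.
6. J. Geng and Y. Yi, Nonlinearity **20**, 1313 (2007); J. Geng, J. Viveros and Y. Yi, Physica D **237**, 2866 (2008).
7. C. Ge, J. Geng and Y. Yi, *Quasi-periodic breathers in Newton's cradle*; *Quasi-periodic breathers in granular chains with Hertzian contact potential*.
8. E. Fontich, R. de la Llave and Y. Sire, arXiv:1406.1091.
9. Z. Tong and Y. Li, arXiv:2508.13501.
10. D. Dolgopyat, B. Fayad and J. Paradela, arXiv:2605.15928; H. Cong, W. Ding, Z. Zhang and J. Zhao, arXiv:2607.10259.
11. B. Gidas, W.-M. Ni and L. Nirenberg, Commun. Math. Phys. **68**, 209 (1979).
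12. E. N. Dancer, Proc. London Math. Soc. **27**, 747 (1973); B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation* (Princeton University Press, 2003).
13. R. M. Chen, S. Walsh and M. H. Wheeler, Ann. Inst. H. Poincaré C **35**, 517 (2018).
14. G. M. Chechin, G. S. Dzhelauhova and E. A. Mehonoshina, arXiv:nlin/0601034.
15. J. Pöschel, Ann. Scuola Norm. Sup. Pisa **23**, 119 (1996).
16. L. H. Eliasson and S. B. Kuksin, Ann. of Math. **172**, 371 (2010).
17. X. Yuan, arXiv:1809.05671.
18. S. M. Graff, J. Differential Equations **15**, 1 (1974).
19. J. Pöschel, Ergodic Theory Dynam. Systems **22**, 1537 (2002).
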